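\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Filt}{\mathrm{Filt}_K}
\newcommand{\Barc}{\mathrm{Bar}}
\newcommand{\Aut}{\mathrm{Aut}(I,\le)}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\oD}{\mathring{\Delta}}
\newcommand{\oP}{\mathring{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the fiber theorem for persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite simplicial complex. Leygonie and Tillmann proved that the map $\PH$ from filters on $K$ to barcodes is a trivial bundle above every barcode stratum, and that its fibers are polyhedral complexes whose cells are products of simplices. We give a short proof of their theorem in full. We first write down the fiber, as a subcomplex of a product of simplices selected by rank conditions on pairs of subcomplexes of $K$. A single weighted sum then gives both the cells and the trivialisation. The proof needs no stability theorem, no theory of monoid actions on barcodes and no induction over faces.
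\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Persistent homology replaces a function by a barcode, a list of intervals that records when the homology classes of its sublevel sets appear and disappear~\cite{ELZ}. Many functions share the same barcode, and anyone who uses barcodes in place of data has reason to ask what the set of these functions looks like.

For functions on a fixed finite simplicial complex, the basic answer is the main theorem of Leygonie and Tillmann~\cite[Theorem~2.2]{LT}. The set is a polyhedral complex, and this complex does not change when the endpoints of the bars move without colliding. In this paper we give a simpler proof of that theorem, starting from the definitions.

\subsection*{Content and results}

Fix a finite simplicial complex $K$. A filter is an order preserving function $f:K\to I=[0,1]$, and $\PH(f)$ is the barcode of its sublevel sets $K_t(f)$. Increasing homeomorphisms of $I$ act on filters and on barcodes, and the orbits are called strata. Let $D$ be a barcode and $\B$ its stratum. We prove the following (Theorem~\ref{thm:main}).
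\begin{itemize}
\item[(a)] Each non-empty intersection of $\PH^{-1}(D)$ with a filter stratum $\St$ is the relative interior of a product of $\dim\B+1$ simplices, of total dimension $\dim\St-\dim\B$.
\item[(b)] These products form a polyhedral complex with support $\PH^{-1}(D)$.
\item[(c)] Above $\B$ the map $\PH$ has a trivialisation that is affine on every cell of the fiber.
\end{itemize}

The idea is to describe a filter by the time its filtration spends at each subcomplex, instead of by its values. The $m=\dim\B$ interior endpoints of $D$ cut $[0,1)$ into $m+1$ intervals. Let $\mu_i(L)$ be the fraction of the $i$-th interval during which the sublevel set is $L$. Each $\mu_i$ is a probability vector, so $\mu=(\mu_0,\dots,\mu_m)$ is a point in a product of simplices. A filter has barcode $D$ exactly when the inclusions between the subcomplexes it visits have prescribed ranks in homology. This condition involves only the supports of the $\mu_i$, and it survives when the supports shrink. It therefore selects a subcomplex $X$ of the product of simplices. Moreover $X$ does not depend on the positions $y_1<\dots<y_m$ of the endpoints. The filter is recovered by the formula
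\[
\Psi(y,\mu)=\sum_{i=0}^{m}\,(y_{i+1}-y_i)\sum_{L}\mu_i(L)\,\mathbf 1_{K\setminus L},\qquad y_0=0,\quad y_{m+1}=1 .
\]
We show that $\Psi$ is a homeomorphism from $\oD^m\times X$ onto $\PH^{-1}(\B)$, where $\oD^m$ is the open simplex of all $y$ (Proposition~\ref{prop:model}). As $\Psi$ is linear in $\mu$, all three assertions follow at once.

The proof in~\cite{LT} goes in the other direction. It establishes the equivariance of $\PH$, studies the fiber inside each filter stratum, and then checks by inductions on dimension and codimension that the pieces fit together. For the continuity of $\PH$ it calls on the stability theorem. Here the cells fit together by construction, the one instance of equivariance that occurs is a count of bars, and compactness replaces stability. From persistence theory we use only what is needed to state the theorem: the interval decomposition and the bottleneck metric.

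Section~\ref{sec:prelim} contains the definitions and four elementary lemmas, and Section~\ref{sec:main} contains the proof. Appendix~\ref{sec:examples} works out $X$ in two examples.

\subsection*{Related work}

The construction closest to ours is that of Pineda Montoya, Gallego Gonz\'alez, Porras Barrera and R\'ua Mu\~noz~\cite[Lemma~3.1]{PGPR}. They use convex combinations of two-valued filters to identify certain spaces of filters with order complexes, and apply this to fibers over barcodes with two finite endpoints. They report that the same device occurs in a manuscript of Jin, which we have not consulted. Their fibers correspond to the case where only one of our vectors $\mu_i$ can vary. What we add is to use one vector for each interval between endpoints, to couple these vectors by rank conditions, and to let the endpoints move. This covers every barcode and yields the bundle structure.

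Leygonie and Henselman-Petrusek~\cite{LHP} describe the cells of a fiber through order preserving maps that fix the endpoints. They extend assertions (a) and (b) to based chain complexes and give an algorithm that lists the cells. Harrington, Tillmann and Torras-P\'erez~\cite{HTT} extend the whole theorem to several parameters. They follow the plan of~\cite{LT}, with an equivariance theorem and an analysis of modules that are close in the interleaving distance. We treat one parameter only. For lower star filters on an interval, a decomposition into products of simplices was found earlier by Cyranka, Mischaikow and Weibel~\cite{CMW}.

Our tools are classical. Writing a filter as a weighted chain of subcomplexes amounts to Stanley's triangulation of the order polytope~\cite{Stanley}. Recovering a barcode from ranks goes back to~\cite{ELZ,CEH}. Splitting weights into blocks, so that a slice of a simplex becomes a product of simplices, is the mechanism of the Cayley trick~\cite{HRS}. Subcomplexes of a product of simplices defined by pairwise conditions are familiar from Hom complexes of graphs~\cite{BK}. We prove the facts of this kind that we need.

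\section{Filters, barcodes and their strata}\label{sec:prelim}

In Section~\ref{sec:def} we set up the persistence map and characterise its value by ranks. We then parametrise the strata of filters in Section~\ref{sec:filters} and those of barcodes in Section~\ref{sec:barcodes}.

\subsection{The persistence map and ranks}\label{sec:def}

Throughout, $K$ is a finite non-empty simplicial complex of dimension $d$, homology has coefficients in a fixed field, and $I=[0,1]$. The empty set counts as a subcomplex of $K$. A \emph{filter} is a function $f:K\to I$ such that $f(\sigma)\le f(\tau)$ whenever $\sigma\subseteq\tau$. The filters form a convex subset $\Filt$ of $\R^K$. The sublevel sets
\[
K_t(f):=\{\sigma\in K\mid f(\sigma)\le t\}
\]
are subcomplexes. They increase with $t$ as a right-continuous step function, with $K_1(f)=K$, and those with $t\in[0,1)$ determine $f$.

A \emph{bar} is an interval $[b,e)$ with $b\in I$, $e\in I\cup\{\infty\}$ and $b<e$. A \emph{barcode} consists of a finite multiset of bars in each degree $0\le p\le d$. By the interval decomposition theorem~\cite{CB}, the persistence module $t\mapsto H_p(K_t(f))$ is a direct sum of interval modules supported on a unique finite multiset of bars. These multisets form the barcode $\PH(f)$. We put $\Barc_K:=\PH(\Filt)$.

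Barcodes carry the topology of the \emph{bottleneck distance} $d_b$. This is the infimum of the $\epsilon$ for which there is a degree preserving partial matching of bars such that matched endpoints differ by at most $\epsilon$ and unmatched bars have length at most $2\epsilon$. It is an extended metric, so the topology is Hausdorff.

The group $\Aut$ of increasing homeomorphisms of $I$ acts on filters by post-composition. It acts on barcodes by moving the finite endpoints.

\begin{definition}
A \emph{filter stratum} or \emph{barcode stratum} is an orbit of the respective action. Its \emph{dimension} is the number of distinct values, respectively endpoints, that any one of its members has in $(0,1)$.
\end{definition}

These are the strata of~\cite[Section~1.3]{LT}, with the same dimensions. No further property of them will be assumed.

For subcomplexes $L\subseteq L'$, let $\rk(L,L')\in\N^{d+1}$ list the ranks of the maps $H_p(L)\to H_p(L')$. For a barcode $E$ and $s\le t$, let $N_E(s,t)\in\N^{d+1}$ list, degree by degree, the number of bars that contain both $s$ and $t$.

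\begin{lemma}\label{lem:rank}
A filter $f$ has barcode $E$ if and only if $\rk(K_s(f),K_t(f))=N_E(s,t)$ for all $0\le s\le t\le 1$.
\end{lemma}

\begin{proof}
In an interval module, the map from $s$ to $t$ has rank one if the interval contains $s$ and $t$, and rank zero otherwise. So $\rk(K_s(f),K_t(f))=N_{\PH(f)}(s,t)$, and it remains to see that $N_E$ determines $E$. Note that $N_E(s,t)=0$ for $s<0$. For small $\epsilon>0$ and $b\le t\le1$, the difference $n(t):=N_E(b,t)-N_E(b-\epsilon,t)$ counts the bars that start at $b$ and contain $t$. Hence $[b,\infty)$ has multiplicity $n(1)$, and a bounded bar $[b,e)$ has multiplicity $n(e-\epsilon)-n(e)$.
\end{proof}

\subsection{Strata of filters}\label{sec:filters}

For a subcomplex $L$, let $u_L:=\mathbf 1_{K\setminus L}$ be the filter equal to $0$ on $L$ and to $1$ elsewhere. A \emph{chain} is a non-empty set of subcomplexes that is totally ordered by inclusion.

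\begin{lemma}\label{lem:chains}
\begin{itemize}
\item[(i)] Let $L_1\subseteq\dots\subseteq L_n$ be subcomplexes and let $0=T_0\le\dots\le T_n=1$. Then $f=\sum_k(T_k-T_{k-1})u_{L_k}$ is a filter, and $K_t(f)=L_k$ for $t\in[T_{k-1},T_k)$.
\item[(ii)] For each chain $A$, the set $\big\{\sum_{L\in A}w_Lu_L \mid w_L>0,\ \sum_L w_L=1\big\}$ is a filter stratum of dimension $\sharp A-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $f$ is a convex combination of filters. If $\sigma$ is missing from exactly the first $l$ of the subcomplexes, then $f(\sigma)=T_l$. For $t\in[T_{k-1},T_k)$ we have $T_l\le t$ if and only if $l<k$, that is, if and only if $\sigma\in L_k$.

(ii) Write $A=\{L_1\subsetneq\dots\subsetneq L_n\}$. The set consists of the filters in (i) with $0<T_1<\dots<T_{n-1}<1$. The values of such a filter in $(0,1)$ are exactly $T_1,\dots,T_{n-1}$. Composing with $\phi\in\Aut$ replaces each $T_l$ by $\phi(T_l)$, and $\Aut$ is transitive on such sequences by piecewise linear interpolation.
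\end{proof}

\subsection{Strata of barcodes}\label{sec:barcodes}

From now on we fix a barcode $D\in\Barc_K$ with stratum $\B$. Let $x_1<\dots<x_m$ be its endpoints in $(0,1)$, so that $m=\dim\B$. Put
\[
\Delta^m:=\{y\in\R^m\mid 0\le y_1\le\dots\le y_m\le1\},
\]
and let $\oD^m$ be the subset where all the inequalities are strict. For $m=0$ both are a point. For every $y\in\Delta^m$, including $y=x$, we set $y_0=0$, $y_{m+1}=1$ and $y_{m+2}=\infty$.

Each bar of $D$ has the form $[x_k,x_l)$ with $0\le k<l\le m+2$. Let $D(y)$ be the barcode obtained by replacing it with $[y_k,y_l)$ and discarding the bars that become empty. The possibly empty sets
\[
J_i(y):=[y_i,y_{i+1})\quad(0\le i\le m),\qquad J_{m+1}(y):=\{1\}
\]
partition $I$. If $s\le t$ with $s\in J_i(y)$ and $t\in J_j(y)$, then $i\le j$, and $[y_k,y_l)$ contains $s$ and $t$ exactly when $k\le i$ and $j<l$. This condition does not involve $y$. Setting $r(i,j):=N_D(x_i,x_j)$, we therefore have
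\begin{equation}\label{eq:table}
N_{D(y)}(s,t)=r(i,j)\qquad\text{for all } y\in\Delta^m \text{ and all } s\le t \text{ with } s\in J_i(y),\ t\in J_j(y).
\end{equation}

The following fact will be used twice. It is our only tool for proving that an inverse is continuous.

\begin{lemma}\label{lem:compact}
Let $g:Z\to Y$ be a continuous map from a compact space to a Hausdorff space, and let $Y'\subseteq Y$. If the restriction $g^{-1}(Y')\to Y'$ is bijective, then it is a homeomorphism.
\end{lemma}

\begin{proof}
For closed $F\subseteq Z$, the set $g(F\cap g^{-1}(Y'))=g(F)\cap Y'$ is closed in $Y'$, because $g(F)$ is compact.
\end{proof}

\begin{lemma}\label{lem:chart}
For $y\in\Delta^m$, we have $D(y)\in\B$ if and only if $y\in\oD^m$. The map $y\mapsto D(y)$ is a homeomorphism $\oD^m\to\B$.
\end{lemma}

\begin{proof}
An element $\phi\in\Aut$ sends $D$ to $D(\phi(x_1),\dots,\phi(x_m))$, so $\B=\{D(y)\mid y\in\oD^m\}$. If $y\in\oD^m$, the endpoints of $D(y)$ in $(0,1)$ are $y_1,\dots,y_m$, and so $D(y)$ determines $y$. If $y\notin\oD^m$, there are fewer than $m$ such endpoints, and so $D(y)\notin\B$.

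Now match $[y_k,y_l)$ with $[y'_k,y'_l)$ whenever both are non-empty. If one is empty, the other has length at most $2\|y-y'\|_\infty$. Thus $d_b(D(y),D(y'))\le\|y-y'\|_\infty$ on $\Delta^m$, and Lemma~\ref{lem:compact} applies.
\end{proof}

\section{The persistence map above a barcode stratum}\label{sec:main}

In Section~\ref{sec:model} we define the complex $X$ and identify $\PH^{-1}(\B)$ with $\oD^m\times X$. The theorem is read off from this identification in Section~\ref{sec:theorem}.

\subsection{A model for the fiber}\label{sec:model}

By a \emph{polyhedron} we mean the convex hull of a finite subset of a Euclidean space, and $\oP$ denotes the relative interior of a polyhedron $P$. A \emph{polyhedral complex} is a finite set of polyhedra that is closed under taking faces and in which any two members meet in a common face. The empty set is understood to be a member and a face of every member. The \emph{support} of the complex is the union of its members.

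\begin{definition}\label{def:adm}
Let $C=(C_0,\dots,C_m)$ be a tuple of chains, and put $C_{m+1}:=\{K\}$. We call $C$ \emph{admissible} if, for all $0\le i\le j\le m+1$, all $L\in C_i$ and all $L'\in C_j$,
\begin{itemize}
\item[(A1)] $L\subseteq L'$ when $i<j$;
\item[(A2)] $\rk(L,L')=r(i,j)$ when $L\subseteq L'$.
\end{itemize}
\end{definition}

Let $\Sigma$ be the simplex of probability vectors on the finite set of subcomplexes of $K$. For a chain $A$, let $\Sigma(A)$ be the face of vectors supported in $A$. Define
\[
P_C:=\Sigma(C_0)\times\dots\times\Sigma(C_m),\qquad X:=\bigcup_{C\text{ admissible}}P_C\ \subseteq\ \Sigma^{m+1}.
\]
The non-empty faces of $P_C$ are obtained by replacing each $C_i$ with a non-empty subset, and this preserves admissibility. The intersection of $P_C$ and $P_{C'}$ is the product of the faces with vertex sets $C_i\cap C'_i$. So the $P_C$, for $C$ admissible, form a polyhedral complex with compact support $X$. A point $\mu=(\mu_0,\dots,\mu_m)$ lies in $\oP_C$ exactly when each $\mu_i$ has support $C_i$. In particular the sets $\oP_C$ partition $X$.

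Consider the continuous map
\begin{equation}\label{eq:psi}
\Psi:\Delta^m\times X\longrightarrow\Filt,\qquad \Psi(y,\mu):=\sum_{i=0}^m\,(y_{i+1}-y_i)\sum_L\mu_i(L)\,u_L .
\end{equation}
For $\mu\in\oP_C$, list the members of $C_0$ in increasing order, then those of $C_1$, and so on up to $C_m$. By (A1) this list is weakly increasing, and the weights attached to $C_i$ in~\eqref{eq:psi} add up to the length of $J_i(y)$. Lemma~\ref{lem:chains}(i) then gives the following description, for $0\le i\le m$.
\begin{itemize}
\item[$(*)$] As $t$ runs through $J_i(y)$, the sublevel set $K_t(\Psi(y,\mu))$ runs through $C_i$ in increasing order, and it stays at $L$ for the time $(y_{i+1}-y_i)\mu_i(L)$.
\end{itemize}

\begin{proposition}\label{prop:model}
\begin{itemize}
\item[(i)] $\PH(\Psi(y,\mu))=D(y)$ for all $(y,\mu)\in\Delta^m\times X$.
\item[(ii)] $\Psi$ restricts to a homeomorphism $\oD^m\times X\to\PH^{-1}(\B)$.
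\item[(iii)] For admissible $C$, the set $\St_C:=\Psi(\oD^m\times\oP_C)$ is a filter stratum of dimension $m+\dim P_C$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\mu\in\oP_C$ and $f=\Psi(y,\mu)$. Take $s\le t$ with $s\in J_i(y)$ and $t\in J_j(y)$. By $(*)$, and since $K_1(f)=K$, we have $K_s(f)\in C_i$ and $K_t(f)\in C_j$. By (A2) and~\eqref{eq:table},
\[
\rk(K_s(f),K_t(f))=r(i,j)=N_{D(y)}(s,t).
\]
Lemma~\ref{lem:rank} now gives $\PH(f)=D(y)$.

(ii) By (i) and Lemma~\ref{lem:chart}, the preimage of $\PH^{-1}(\B)$ under $\Psi$ is exactly $\oD^m\times X$. By Lemma~\ref{lem:compact}, it suffices to show that each $f\in\PH^{-1}(\B)$ has exactly one preimage.

Write $\PH(f)=D(y)$ with $y\in\oD^m$. By (i) and $(*)$, the only candidate is $(y,\mu)$, where $\mu_i(L)$ is the fraction of $J_i(y)$ on which $K_t(f)=L$. Since $t\mapsto K_t(f)$ is a right-continuous step function, $\mu_i$ has support
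\[
C_i=\{K_t(f)\mid t\in J_i(y)\}.
\]
These sets are chains and satisfy (A1), because $K_t(f)$ increases with $t$. For the same reason, every pair $L\subseteq L'$ in (A2) has the form $K_s(f)\subseteq K_t(f)$ with $s\le t$, $s\in J_i(y)$ and $t\in J_j(y)$. So (A2) holds by Lemma~\ref{lem:rank} and~\eqref{eq:table}, and $\mu\in X$. By $(*)$, the filters $\Psi(y,\mu)$ and $f$ have the same sublevel sets, hence are equal.

(iii) We claim that $C_0,\dots,C_m$ are pairwise disjoint. Suppose that $L\in C_i\cap C_j$ with $i<j\le m$. Then $L\in C_{i+1}$ by (A1), and (A2) gives
\[
r(i,i)=r(i,i+1)=r(i+1,i+1)=\rk(L,L).
\]
This says that $x_i$ and $x_{i+1}$ lie in the same bars of $D$. But some bar starts or ends at $x_{i+1}$, and it contains exactly one of these two points. The claim follows.

Hence $A:=C_0\cup\dots\cup C_m$ is a chain with $m+1+\dim P_C$ members. As $(y,\mu)$ ranges over $\oD^m\times\oP_C$, the numbers $(y_{i+1}-y_i)\mu_i(L)$ range over all positive weights on $A$ with sum $1$. Indeed, given such weights, take $y_{i+1}-y_i$ to be the total weight of $C_i$ and obtain $\mu_i$ by normalising. We conclude by Lemma~\ref{lem:chains}(ii).
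\end{proof}

\subsection{The polyhedral bundle structure}\label{sec:theorem}

For a filter stratum $\St$ and a barcode $E$, write $F_\St(E):=\PH^{-1}(E)\cap\St$. Closures are taken in $\R^K$.

\begin{theorem}[Leygonie--Tillmann {\cite[Theorem~2.2]{LT}}]\label{thm:main}
Let $\B\subseteq\Barc_K$ be a barcode stratum and let $D\in\B$.
\begin{itemize}
\item[\bf(a)] For every filter stratum $\St\subseteq\PH^{-1}(\B)$, the closure $\overline{F_\St(D)}$ is a polyhedron with relative interior $F_\St(D)$. It has dimension $\dim\St-\dim\B$ and is affinely isomorphic to a product of $\dim\B+1$ standard simplices.
\item[\bf(b)] As $\St$ ranges over all filter strata, the sets $\overline{F_\St(D)}$ form a polyhedral complex with support $\PH^{-1}(D)$.
\item[\bf(c)] There is a homeomorphism $\Phi:\B\times\PH^{-1}(D)\to\PH^{-1}(\B)$ such that $\PH\circ\Phi$ is the projection to $\B$. For every $D'\in\B$ and every filter stratum $\St$, the map $\Phi(D',\cdot)$ restricts to an affine isomorphism $F_\St(D)\to F_\St(D')$. Moreover $\Phi(D',\cdot)$ is an isomorphism of polyhedral complexes from $\PH^{-1}(D)$ to $\PH^{-1}(D')$.
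\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:model}, $\PH^{-1}(\B)$ is the disjoint union of the strata $\St_C$. Any other filter stratum misses $\PH^{-1}(\B)$, since distinct orbits are disjoint, and so contributes only the empty set to (b) and (c).

For $y\in\oD^m$, the proposition also shows that $\Psi_y:=\Psi(y,\cdot)$ is a homeomorphism $X\to\PH^{-1}(D(y))$ that carries $\oP_C$ onto $F_{\St_C}(D(y))$. By~\eqref{eq:psi}, $\Psi_y$ is the restriction of a linear map. Being injective on $P_C$, it maps $P_C$ onto a polyhedron by an affine isomorphism, which preserves faces and relative interiors. A polyhedron is the closure of its relative interior, so
\[
\Psi_y(P_C)=\overline{F_{\St_C}(D(y))}.
\]

Take $y=x$. Since $P_C$ is a product of $m+1$ simplices and $\dim P_C=\dim\St_C-m$, we obtain {\bf(a)}. Since $\Psi_x$ is injective on all of $X$, it also preserves intersections. It therefore carries the polyhedral complex $\{P_C\}$ to a polyhedral complex, which is {\bf(b)}.

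For {\bf(c)}, define
\[
\Phi(D(y),f):=\Psi_y\big(\Psi_x^{-1}(f)\big).
\]
This is the composite of the homeomorphisms $\B\times\PH^{-1}(D)\cong\oD^m\times X\cong\PH^{-1}(\B)$ given by Lemma~\ref{lem:chart} and Proposition~\ref{prop:model}(ii). By Proposition~\ref{prop:model}(i) we have $\PH(\Phi(D(y),f))=D(y)$. Finally, $\Psi_y\circ\Psi_x^{-1}$ restricts to an affine isomorphism $\Psi_x(P_C)\to\Psi_y(P_C)$ for each admissible $C$, and hence to one between the relative interiors.
\end{proof}

\begin{remark}
By $(*)$ we have $\Phi(D(y),f)=\phi\circ f$, where $\phi$ is affine on each $[x_i,x_{i+1}]$ and sends $x_i$ to $y_i$. So $\Phi$ is the trivialisation of~\cite{LT}. The proof also describes the face poset of the fiber explicitly: it is the set of admissible tuples, ordered by componentwise inclusion.
\end{remark}

\begin{remark}
A filter is a \emph{lower star filter} if its value on each simplex is the maximum of its values on the vertices of that simplex. Equivalently, all its sublevel sets are induced subcomplexes. By $(*)$, these filters correspond to the subcomplex of $X$ formed by the tuples of chains of induced subcomplexes. So the same proof gives the lower star version of the theorem, discussed in~\cite[Section~5.2]{LT}.
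\end{remark}

\appendix
\section{Two examples: the triangle and a pair of edges}\label{sec:examples}

In both examples $0<x_1<x_2<1$ are the only finite endpoints, so $m=2$. Since $r(0,0)=0$, every admissible tuple has $C_0=\{\emptyset\}$.

\paragraph{The triangle.} Let $K$ be the boundary of a $2$-simplex. Let $D$ consist of $[x_1,\infty)$ in degree $0$ and $[x_2,\infty)$ in degree $1$. The only subcomplex with non-zero $H_1$ is $K$, so $C_2=\{K\}$. The value $r(1,1)=(1,0)$ forces the members of $C_1$ to be trees, and any chain of trees satisfies the remaining conditions. Thus $X$ is the order complex of the poset formed by the three vertices, the three edges and the three paths of length two. It has $9$ vertices, $21$ edges and $12$ triangles. This is the M\"obius band of~\cite[Appendix~A.2]{LT}, in the form given in~\cite[Proposition~3.4]{PGPR}.

\paragraph{A pair of edges.} Let $K$ be the disjoint union of two closed edges $E$ and $E'$, with vertices $a,b$ and $a',b'$. Let $D$ consist of $[x_1,\infty)$ and $[x_2,\infty)$, both in degree $0$. The tuple with
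\[
C_1=\{\,\{a\},\ E\,\},\qquad C_2=\{\,E\cup\{a'\},\ K\,\}
\]
is admissible, and $P_C$ is a square. By~\eqref{eq:psi}, its image consists of the filters with
\[
f(a)=x_1,\qquad f(b)=f(ab)\in[x_1,x_2],\qquad f(a')=x_2,\qquad f(b')=f(a'b')\in[x_2,1].
\]
Here $\mu_1$ and $\mu_2$ vary independently, which is how cells other than simplices arise.

\end{document}
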